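\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Nikishin systems on star-like sets: a short proof of normality, positivity and weak asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of L\'opez-Garc\'ia and Mi\~na-D\'iaz on multiple orthogonal polynomials for a Nikishin system of $p\geq1$ measures on stars with $p+1$ rays, under their original hypotheses. These theorems concern normality, the zeros, the recurrence $zQ_n=Q_{n+1}+a_nQ_{n-p}$ with $a_n>0$, the weak asymptotics, and the convergence of the Hermite-Pad\'e approximants. The algebraic statements follow from one count of sign changes for iterated Cauchy transforms on the real line. The asymptotic statements follow from two elementary estimates and the maximum principle. We use neither AT-systems nor the asymptotic theory of orthogonal polynomials with varying weights.
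\end{abstract}

\section{Introduction}

Polynomials generated by
\begin{equation}\label{rec}
zQ_n(z)=Q_{n+1}(z)+a_nQ_{n-p}(z),\quad n\geq p,\qquad Q_\ell(z)=z^\ell,\quad 0\leq\ell\leq p,
\end{equation}
with $a_n>0$ are multiple orthogonal with respect to $p$ measures on the star $\{z:z^{p+1}\geq0\}$, see \cite{AKV}. For special coefficients, these measures were related in \cite{AKS,DL} to the systems introduced by Nikishin \cite{Nik}.

The converse problem starts from a Nikishin system on stars. It was treated by L\'opez Garc\'ia \cite{LG} for $p=2$, and by L\'opez-Garc\'ia and Mi\~na-D\'iaz \cite{LM} for all $p$. They showed that the system is normal and that its polynomials satisfy \eqref{rec} with positive coefficients. For regular generating measures, they also showed that a vector equilibrium problem governs the $n$th root asymptotics. The later papers \cite{LL1,LL2} on ratio asymptotics build on these results, and we know of no other proof for general $p$. The proof given here is simpler in three respects.

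First, we number the orthogonality conditions by a single integer and remove a suitable power of $z$ from each function of the second kind. What remains, in the variable $z^{p+1}$, is a chain of ordinary Cauchy transforms, and one count of sign changes locates the zeros of all of them. This replaces the auxiliary hierarchy of measures, the AT property, and the case-by-case counting in \cite[Section 2]{LM}.

Second, the positivity of $a_n$ comes from a single relation among degrees, formula \eqref{count}. It replaces the tables of degrees and signs in \cite[Section 3]{LM}.

Third, we do not use the theorem on orthogonal polynomials with varying weights from \cite{FLLS}, on which the asymptotic part of \cite{LM} rests. Nor do we quote the existence or the characterization of the vector equilibrium measure. We obtain the equilibrium conditions from two estimates at non-real points, one of which tests the orthogonality against an approximate square root of the denominator of the weight. Apart from textbook potential theory, we quote only the Bernstein-Markov inequality, which under the present hypotheses is equivalent to regularity.

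Several ingredients are known, and we prove them again for completeness. Identity \eqref{remainder}, the technique of Lemma \ref{chain}, and the way the remainders are compared in Section \ref{secHP} belong to the real-line theory of Gonchar, Rakhmanov and Sorokin \cite{GRS}; see also \cite{Lag}. The substitution $x=z^{p+1}$, the passage to subsequences, and the use of the maximum principle for the strict inequality in \eqref{equil} are as in \cite{LM}. For two measures on the line, Kozhan \cite{Koz} absorbs a linear factor into the next generating measure, much as we do in \eqref{rho}. The Cauchy-Schwarz estimate and the Weierstrass approximation of a weight in Section \ref{secZero} are familiar devices from the theory of general orthogonal polynomials; cf.\ \cite{ST,BLPW}.

Section \ref{secSystem} proves normality and locates the zeros \cite[Propositions 2.16, 2.19]{LM}. Section \ref{secRec} treats the recurrence \cite[Proposition 3.1, Theorem 3.5]{LM}. Section \ref{secZero} contains the main asymptotic theorem \cite[Theorem 5.3, Corollary 5.4]{LM}, and Section \ref{secHP} its application to Hermite-Pad\'e approximation \cite[Theorem 6.2]{LM}.

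\section{The Nikishin system and its polynomials}\label{secSystem}

\subsection{Definitions and two identities}

Fix $p\geq1$ and put $m=p+1$. Let $\Delta_0,\ldots,\Delta_{p-1}$ be compact intervals with $\Delta_k\cap\Delta_{k+1}=\emptyset$, contained in $[0,\infty)$ for even $k$ and in $(-\infty,0]$ for odd $k$. On the star $\Gamma_k=\{z:z^m\in\Delta_k\}$ let $\sigma_k$ be a finite positive measure with infinite support, invariant under rotation by $2\pi/m$. Write $\sigma_k^*$ for its image under $z\mapsto z^m$, and $E_k=\supp\sigma_k^*$. Intervals and stars with index $-1$ or $p$ are empty. Set
\[
T_kf(z)=\int\frac{f(t)\,d\sigma_k(t)}{z-t},\qquad
\widehat s_{k,j}=T_kT_{k+1}\cdots T_j1\quad(k\leq j),\qquad \widehat s_{j+1,j}=1.
\]
The Nikishin system generated by the $\sigma_k$ consists of the measures $ds_j=\widehat s_{1,j}\,d\sigma_0$, $0\leq j\leq p-1$. The Cauchy transform of $s_j$ is $\widehat s_j=\widehat s_{0,j}$.

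\begin{definition}
For $l\geq0$ and $0\leq j\leq p-1$, put $L_{pl+j}(f)=\int f(z)z^l\,ds_j(z)$. The multiple orthogonal polynomial $Q_n$ is the monic polynomial of least degree such that
\begin{equation}\label{orth}
L_i(Q_n)=0,\qquad 0\leq i<n.
\end{equation}
Its functions of the second kind are $\Psi_{n,0}=Q_n$ and $\Psi_{n,k+1}=T_k\Psi_{n,k}$, $0\leq k\leq p-1$.
\end{definition}

The number of conditions in \eqref{orth} that involve $s_j$ is $n_j=\#\{l\geq0:pl+j<n\}$. Clearly $n_0\geq n_1\geq\cdots\geq n_{p-1}$.

\begin{lemma}
Let $Q$ be any polynomial, $\Psi_0=Q$ and $\Psi_{k+1}=T_k\Psi_k$. Then, off $\Gamma_0\cup\cdots\cup\Gamma_j$,
\begin{equation}\label{remainder}
\int\frac{Q(t)\,ds_j(t)}{z-t}=\sum_{k=0}^j(-1)^k\,\widehat s_{k+1,j}(z)\,\Psi_{k+1}(z).
\end{equation}
Also, if $f$ is continuous on $\Delta_k$, then
\begin{equation}\label{rotation}
T_k\bigl[t^ef(t^m)\bigr](z)=
\begin{cases}
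\displaystyle z^{e-1}\int\frac{f(\tau)\,\tau\,d\sigma_k^*(\tau)}{z^m-\tau},&1\leq e\leq p,\\[1em]
\displaystyle z^{p}\int\frac{f(\tau)\,d\sigma_k^*(\tau)}{z^m-\tau},&e=0.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
For $k<j$, integrate $\frac1{(z-t)(t-u)}=\frac1{z-u}\bigl(\frac1{z-t}-\frac1{u-t}\bigr)$ against $\Psi_k(t)\,d\sigma_k(t)$ and $\widehat s_{k+2,j}(u)\,d\sigma_{k+1}(u)$. This gives
\[
T_k(\Psi_k\,\widehat s_{k+1,j})=\widehat s_{k+1,j}\Psi_{k+1}-T_{k+1}(\Psi_{k+1}\,\widehat s_{k+2,j}),
\]
and \eqref{remainder} follows by iteration. For \eqref{rotation}, write $(z-t)^{-1}=\sum_{i=0}^pz^{p-i}t^i/(z^m-t^m)$. By rotational invariance, only the term with $i+e\equiv0\pmod m$ contributes to the integral.
\end{proof}

\subsection{Zeros of iterated Cauchy transforms}

The Cauchy transform $h$ of a probability measure on a compact interval $\Delta$ satisfies
\begin{equation}\label{hbound}
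\frac{\dist(x,\Delta)}{\max_{\tau\in\Delta}|x-\tau|^2}\leq|h(x)|\leq\frac1{\dist(x,\Delta)},\qquad x\in\C\setminus\Delta.
\end{equation}
For the lower bound, choose $|u|=1$ with $\operatorname{Re}\bigl(u(x-\tau)\bigr)\geq\dist(x,\Delta)$ for all $\tau\in\Delta$, and take the real part of $h(x)/u$.

\begin{lemma}\label{chain}
For $0\leq k\leq p-1$, let $\rho_k$ be a finite measure of constant sign on $\Delta_k$ with infinite support, and let $M_k\geq0$ be an integer. Put $N_k=M_k+\cdots+M_{p-1}$ and $N_p=0$. There is a real monic polynomial $\phi_0$ of degree $N_0$ such that
\begin{equation}\label{decay}
\phi_{k+1}(x):=\int\frac{\phi_k(\tau)\,d\rho_k(\tau)}{x-\tau}=O(x^{-M_k-1}),\qquad x\to\infty,\quad 0\leq k\leq p-1,
\end{equation}
and the following hold.
\begin{itemize}
\item[(i)] For $0\leq k\leq p$, the function $\phi_k$ has exactly $N_k$ zeros in $\C\setminus\Delta_{k-1}$. They are simple and interior to $\Delta_k$.
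\item[(ii)] Let $P_k$ be the monic polynomial with these zeros. Starting from $P_{-1}=1$, $h_0=1$, $c_{-1}=1$, define
\begin{equation}\label{lambda}
d\lambda_k=\frac{h_k\,d\rho_k}{P_{k-1}P_{k+1}},\qquad
c_k=c_{k-1}\int P_k^2\,d\lambda_k,\qquad
h_{k+1}(x)=\frac{c_{k-1}}{c_k}\int\frac{P_k^2(\tau)\,d\lambda_k(\tau)}{x-\tau}.
\end{equation}
Then $\lambda_k$ has constant sign, $c_k\neq0$, and $h_{k+1}$ is the Cauchy transform of a probability measure on $\Delta_k$. The polynomial $P_k$ is orthogonal with respect to $\lambda_k$ to all polynomials of lower degree, and
\begin{equation}\label{factor}
\phi_k=c_{k-1}\,h_k\,P_k/P_{k-1},\qquad 0\leq k\leq p.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Conditions \eqref{decay} are $N_0$ real homogeneous linear equations, so they have a real polynomial solution $\phi_0\not\equiv0$ of degree at most $N_0$. We take it monic. If $\phi_k\not\equiv0$, then it has finitely many zeros on $\Delta_k$, so the measure $\phi_k\,d\rho_k$ is nonzero and $\phi_{k+1}\not\equiv0$. Thus no $\phi_k$ vanishes identically.

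Let $R$ be a real polynomial without zeros on $\Delta_k$ such that $\phi_{k+1}/R$ is holomorphic off $\Delta_k$. If $S$ is a polynomial with $\deg S\leq M_k+\deg R$, then $S\phi_{k+1}/R$ vanishes at infinity. Cauchy's formula on a contour close to $\Delta_k$ and Fubini's theorem give
\begin{equation}\label{cauchy}
\frac{S(x)\phi_{k+1}(x)}{R(x)}=\int\frac{S(\tau)\phi_k(\tau)}{x-\tau}\,\frac{d\rho_k(\tau)}{R(\tau)}.
\end{equation}
If $\deg S<M_k+\deg R$, the left side is $O(x^{-2})$, so that
\begin{equation}\label{varorth}
\int S\phi_k\,\frac{d\rho_k}{R}=0.
\end{equation}
Hence $\phi_k$ changes sign at least $M_k+\deg R$ times inside $\Delta_k$.

Let $y_k$ be the number of these sign changes. Let $z_k$ be the number of zeros of $\phi_k$ off $\Delta_{k-1}$, counted with multiplicity. The zeros of $\phi_{k+1}$ are symmetric about the real axis, so we have shown that
\[
z_k\geq y_k\geq M_k+z_{k+1},\qquad 0\leq k\leq p-1.
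\]
Therefore $N_0\geq\deg\phi_0=z_0\geq N_0+z_p$, and equality holds everywhere. This proves (i) and $\deg\phi_0=N_0$.

Formula \eqref{factor} is true for $k=0$. Suppose that it holds for $k$, with $c_{k-1}\neq0$ and $h_k$ real and zero-free on $\Delta_k$. Then $\lambda_k$ has constant sign, $c_k\neq0$, and $\phi_k\,d\rho_k/P_{k+1}=c_{k-1}P_k\,d\lambda_k$. Take $R=P_{k+1}$. Now \eqref{varorth} is the orthogonality of $P_k$, and \eqref{cauchy} with $S=P_k$ is \eqref{factor} for $k+1$. Finally, $h_{k+1}$ is real and zero-free on $\Delta_{k+1}$ by \eqref{hbound}.
\end{proof}

\subsection{Normality and the functions of the second kind}

Given $n\geq0$, write $n=mN+\ell$ with $0\leq\ell\leq p$, and let $r$ be the remainder of $n$ modulo $p$. We apply Lemma \ref{chain} with
\begin{equation}\label{rho}
d\rho_k=\begin{cases}d\sigma_k^*,&k=\ell,\\ \tau\,d\sigma_k^*,&k\neq\ell,\end{cases}
\qquad
M_k=\#\{0\leq i<n:\ i\equiv n\ (\mathrm{mod}\ m),\ i\equiv k\ (\mathrm{mod}\ p)\}.
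\end{equation}
When the dependence on $n$ matters, we write $\phi_{n,k}$, $P_{n,k}$, $c_{n,k}$ for the resulting objects. The degree $N_k$ is the number denoted by $Z(n,k)$ in \cite{LM}.

The integers $0\leq i<n$ with $i\equiv n\pmod m$ are $\ell+mt$, $0\leq t<N$, and $m\equiv1\pmod p$. So $M_k$ counts the terms of $\ell,\ell+1,\ldots,\ell+N-1$ that are congruent to $k$ modulo $p$. Shifting this list by one, and using $\ell+N\equiv r\pmod p$, we find $M_{k-1}-M_k=\delta_{kr}-\delta_{k\ell}$ for $1\leq k\leq p-1$, where $\delta$ is the Kronecker symbol. Thus $N_0=N$, $N_k=(1-k/p)N+O(1)$, and
\begin{equation}\label{count}
N_{k-1}+N_{k+1}=2N_k+\delta_{kr}-\delta_{k\ell},\qquad 1\leq k\leq p-1.
\end{equation}

\begin{theorem}\label{normal}
For every $n\geq0$ the following hold.
\begin{itemize}
\item[(i)] $Q_n(z)=z^\ell P_{n,0}(z^m)$. In particular, $Q_n$ has degree $n$, and its nonzero roots are simple and lie in $\Gamma_0$. Every solution of \eqref{orth} of degree at most $n$ is a multiple of $Q_n$.
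\item[(ii)] For $0\leq k\leq p$ we have $\Psi_{n,k}(z)=z^{\ell-k}\psi_{n,k}(z^m)$, where $\psi_{n,k}(x)=\phi_{n,k}(x)$ if $k\leq\ell$, and $\psi_{n,k}(x)=x\phi_{n,k}(x)$ if $k>\ell$. Hence the zeros of $\psi_{n,k}$ off $\Delta_{k-1}\cup\{0\}$ are the $N_k$ simple zeros of $P_{n,k}$.
\item[(iii)] $L_n(Q_n)=(-1)^rc_{n,r}$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\widetilde Q_n(z)=z^\ell P_{n,0}(z^m)$, $\Psi_0=\widetilde Q_n$ and $\Psi_{k+1}=T_k\Psi_k$. Let $e_k$ be the remainder of $\ell-k$ modulo $m$, so that $e_k=0$ only for $k=\ell$. By \eqref{rotation} and induction,
\begin{equation}\label{reduce}
\Psi_k(z)=z^{e_k}\phi_k(z^m),\qquad 0\leq k\leq p.
\end{equation}

Consequently, the successive terms $x^{-1},x^{-2},\ldots$ of $\phi_{k+1}$ at infinity produce the terms $z^{-l-1}$ of $\Psi_{k+1}$, where $l$ runs through all nonnegative integers with $l\equiv k-\ell\pmod m$. This congruence says that $pl+k\equiv n\pmod m$. By \eqref{rho}, exactly $M_k$ of these $l$ are less than $n_k$. For $k=r$ the next one is $l=n_r$, because $n=pn_r+r$. Since $\phi_{k+1}(x)\sim c_kx^{-M_k-1}$ by \eqref{factor}, we obtain
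\[
\Psi_{k+1}(z)=O(z^{-n_k-1}),\qquad \Psi_{r+1}(z)\sim c_rz^{-n_r-1}.
\]
In \eqref{remainder}, the terms with $k<j$ are therefore $O(z^{-n_j-2})$, and so
\[
\sum_{l\geq0}L_{pl+j}(\widetilde Q_n)\,z^{-l-1}=(-1)^j\Psi_{j+1}(z)+O(z^{-n_j-2}).
\]
Hence $L_i(\widetilde Q_n)=0$ for $i<n$, and $L_n(\widetilde Q_n)=(-1)^rc_r\neq0$.

The polynomials $\widetilde Q_0,\widetilde Q_1,\ldots$ form a basis, and the matrix $\bigl(L_i(\widetilde Q_n)\bigr)$ is triangular with nonzero diagonal. So the solutions of \eqref{orth} are the linear combinations of $\widetilde Q_n,\widetilde Q_{n+1},\ldots$. In particular $Q_n=\widetilde Q_n$, which gives (i) and (iii). Part (ii) restates \eqref{reduce}.
\end{proof}

\section{The recurrence relation and the sign of its coefficients}\label{secRec}

\begin{theorem}
The polynomials $Q_n$ satisfy \eqref{rec}, with
\begin{equation}\label{an}
a_n=\frac{|c_{n,r}|}{|c_{n-p,r}|}>0,\qquad n\geq p.
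\end{equation}
\end{theorem}

\begin{proof}
The initial values are given by Theorem \ref{normal}(i). That statement also shows that $zQ_n$ and $Q_{n+1}$ contain only powers congruent to $n+1$ modulo $m$, so their difference has degree at most $n-p$. Since $L_i(zf)=L_{i+p}(f)$, the difference is annihilated by $L_i$ for $i<n-p$. It therefore equals $a_nQ_{n-p}$ for some constant $a_n$. Applying $L_{n-p}$, we get
\[
L_n(Q_n)=a_nL_{n-p}(Q_{n-p}).
\]

It remains to show that $L_n(Q_n)=(-1)^rc_{n,r}$ is positive for every $n\geq0$. By \eqref{lambda}, the sign of $c_r$ is the product of the signs of $\lambda_0,\ldots,\lambda_r$. If $k$ is even, then $\Delta_k$ lies to the right of $\Delta_{k\pm1}$, and $h_k$, $\rho_k$, $P_{k\pm1}$ are all positive on it. So $\lambda_k$ is positive. If $k$ is odd, then $\Delta_k$ lies to the left of $\Delta_{k\pm1}$. On it $h_k<0$, so $h_k\,d\rho_k$ has sign $(-1)^{\delta_{k\ell}}$, while $P_{k-1}P_{k+1}$ has sign $(-1)^{\delta_{kr}-\delta_{k\ell}}$ by \eqref{count}. Thus $\lambda_k$ is negative exactly when $k$ is odd and equal to $r$. It follows that $c_r$ has sign $(-1)^r$.
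\end{proof}

\section{Asymptotic distribution of the zeros}\label{secZero}

\subsection{Definitions and results}

We use the notation
\[
U^\nu(x)=\int\log\frac1{|x-\tau|}\,d\nu(\tau),\qquad I(\nu,\nu')=\int U^\nu\,d\nu',\qquad I(\nu)=I(\nu,\nu).
\]
Let $\mathcal M$ be the set of vectors $\vec\nu=(\nu_0,\ldots,\nu_{p-1})$ in which $\nu_k$ is a positive measure on $E_k$ of mass $1-k/p$. Components with index $-1$ or $p$ are zero. Put
\[
J(\vec\nu)=\sum_{k=0}^{p-1}I(\nu_k)-\sum_{k=0}^{p-2}I(\nu_k,\nu_{k+1}),\qquad
W_k^{\vec\nu}=U^{\nu_k}-\tfrac12U^{\nu_{k-1}}-\tfrac12U^{\nu_{k+1}}.
\]
The normalized zero counting measure of a polynomial $P$ is denoted by $\mu_P$. A measure $\sigma$ belongs to the class $\mathbf{Reg}$ if its monic orthogonal polynomials $\pi_n$ satisfy $\|\pi_n\|_{L^2(\sigma)}^{1/n}\to\operatorname{cap}(\supp\sigma)$.

\begin{theorem}\label{main}
Suppose that each $\sigma_k$ belongs to $\mathbf{Reg}$ and that its support is regular for the Dirichlet problem. Then $J$ has a unique minimizer $\vec\mu$ in $\mathcal M$. For $0\leq k\leq p-1$ we have $\supp\mu_k=E_k$, and there are finite constants $w_k$ such that
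\begin{equation}\label{equil}
W_k^{\vec\mu}=w_k\ \text{ on }E_k,\qquad W_k^{\vec\mu}<w_k\ \text{ on }\C\setminus E_k.
\end{equation}
For the same values of $k$,
\begin{equation}\label{limits}
\mu_{P_{n,k}}\xrightarrow[n\to\infty]{*}\frac p{p-k}\,\mu_k,\qquad
\lim_{s\to\infty}\Bigl(\prod_{i=1}^sa_{pi+k}\Bigr)^{1/s}=\exp\Bigl(-\frac{2p}{p+1}\sum_{j=0}^kw_j\Bigr).
\end{equation}
For $0\leq k\leq p$, with $N=\lfloor n/m\rfloor$,
\begin{equation}\label{limpsi}
\lim_{n\to\infty}|\psi_{n,k}|^{1/N}=\exp\Bigl(-U^{\mu_k}+U^{\mu_{k-1}}-2\sum_{j=0}^{k-1}w_j\Bigr)
\end{equation}
locally uniformly in $\C\setminus(\Delta_{k-1}\cup\Delta_k\cup\{0\})$.
\end{theorem}

Let $\widetilde\mu_k$ be the rotationally invariant measure on $\Gamma_k$ whose image under $z\mapsto z^m$ is $\mu_k$. Then $U^{\mu_k}(z^m)=mU^{\widetilde\mu_k}(z)$.

\begin{corollary}\label{star}
Under the same hypotheses, $\mu_{Q_n}\xrightarrow{*}\widetilde\mu_0$. For $0\leq k\leq p$,
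\[
\lim_{n\to\infty}|\Psi_{n,k}|^{1/n}=\exp\Bigl(-U^{\widetilde\mu_k}+U^{\widetilde\mu_{k-1}}-\frac2{p+1}\sum_{j=0}^{k-1}w_j\Bigr)
\]
locally uniformly in $\C\setminus(\Gamma_{k-1}\cup\Gamma_k\cup\{0\})$.
\end{corollary}

We shall use two standard facts. The first is that $I(\nu-\nu')>0$ for distinct compactly supported positive measures of equal mass and finite energy \cite[Lemma I.1.8]{SaT}.

The second is the Bernstein-Markov inequality \cite[Theorem 3.2.3]{ST}. If $\sigma\in\mathbf{Reg}$ and $K=\supp\sigma$ is regular, then $\max_K|q|\leq e^{o(D)}\|q\|_{L^2(\sigma)}$ as $D\to\infty$, uniformly over polynomials $q$ of degree at most $D$. We combine it with the Bernstein-Walsh inequality $|q(z)|\leq e^{Dg(z)}\max_K|q|$. Here $g$ is the Green function with pole at infinity, which is continuous on $\C$ and zero on $K$. Applying both inequalities to $\sigma=\sigma_k$ and to polynomials in $z^m$, we get
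\begin{equation}\label{BM}
|q(x)|\leq e^{DG_k(x)+o(D)}\,\|q\|_{L^2(\sigma_k^*)},\qquad \deg q\leq D,
\end{equation}
where $G_k$, defined by $G_k(z^m)=mg(z)$, is continuous and vanishes on $E_k$.

\subsection{Proof of Theorem \ref{main}}

Let $\|\cdot\|_k$ denote the norm of $L^2(|\lambda_k|)$, so that $\|P_k\|_k^2=|c_k/c_{k-1}|$. Every sequence of indices $n\to\infty$ has a subsequence along which, for all $0\leq k\leq p-1$,
\begin{equation}\label{subseq}
\frac1N\sum_{P_k(x)=0}\delta_x\xrightarrow{*}\nu_k,\qquad \frac1N\log\|P_k\|_k\to-v_k\in[-\infty,\infty].
\end{equation}
We work along such a subsequence. The measure $\nu_k$ has mass $1-k/p$, and $N^{-1}\log|P_k|\to-U^{\nu_k}$ locally uniformly off $\Delta_k$.

An interval that misses $E_k$ cannot contain two zeros $x_1,x_2$ of $P_k$. Otherwise $P_k^2/((\tau-x_1)(\tau-x_2))$ would be nonnegative on $E_k$, yet have zero $\lambda_k$-integral by orthogonality. Hence $\vec\nu\in\mathcal M$.

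Fix $k$, and put $F=\frac12(U^{\nu_{k-1}}+U^{\nu_{k+1}})$ and $W=U^{\nu_k}-F$. The function $F$ is continuous on $\Delta_k$. By \eqref{hbound} and \eqref{lambda}, uniformly on $\Delta_k$,
\begin{equation}\label{weight}
d|\lambda_k|=e^{2NF+o(N)}\,d|\rho_k|.
\end{equation}
We pass from non-real to real points by monotone convergence: $U^\nu(\xi+iy)\uparrow U^\nu(\xi)$ as $y\downarrow0$, for real $\xi$ and any compactly supported positive measure $\nu$ on the line.

\medskip
\emph{Step 1: $W\leq v_k$ on $\C$.}
List the zeros of $P_{k-1}P_{k+1}$ in increasing order, with multiplicity. Let $S$ be the monic polynomial whose zeros are the second, fourth, sixth, \dots\ entries. Then $\deg S\leq N_k$; this is clear for $k=0$ and follows from \eqref{count} for $k\geq1$. On any half-line, the numbers of zeros of $S^2$ and of $P_{k-1}P_{k+1}$ differ by at most one. So $N^{-1}\log|S|\to-F$ locally uniformly off $\Delta_{k-1}\cup\Delta_{k+1}$, and \eqref{weight} gives $\|S\|_k\leq e^{o(N)}$.

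Let $x$ be non-real. As a polynomial in $\tau$, the quotient $(S(x)P_k(\tau)-P_k(x)S(\tau))/(x-\tau)$ has degree less than $N_k$. By orthogonality,
\[
S(x)\int\frac{P_k^2(\tau)\,d\lambda_k(\tau)}{x-\tau}=P_k(x)\int\frac{S(\tau)P_k(\tau)\,d\lambda_k(\tau)}{x-\tau}.
\]
The left side has modulus $|S(x)h_{k+1}(x)|\,\|P_k\|_k^2$. Using \eqref{hbound} on the left and the Cauchy-Schwarz inequality on the right, we obtain
\[
|S(x)|\,\|P_k\|_k\leq C(x)\,|P_k(x)|\,\|S\|_k,
\]
with $C(x)$ independent of $n$. Taking $N^{-1}\log$ and passing to the limit gives $-F(x)-v_k\leq-U^{\nu_k}(x)$, that is, $W(x)\leq v_k$. In particular $v_k>-\infty$. The inequality extends to real points, since $U^{\nu_k}$ and $F$ are never both infinite.

\medskip
\emph{Step 2: $W\geq v_k$ on $E_k$.}
Let $\varepsilon>0$. By the Weierstrass theorem there is a real polynomial $R$ with $e^{F-\varepsilon}\leq R\leq e^F$ on $\Delta_k$. The polynomial $q(\tau)=\tau R(\tau)^NP_k(\tau)$ has degree at most $AN$, where $A=\deg R+2$. In both cases of \eqref{rho} we have $\tau^2\,d\sigma_k^*\leq C\,d|\rho_k|$, so \eqref{weight} gives
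\[
\|q\|_{L^2(\sigma_k^*)}\leq e^{o(N)}\|P_k\|_k.
\]
By \eqref{BM}, at every non-real $x$ with $R(x)\neq0$,
\[
\log|R(x)|-U^{\nu_k}(x)\leq AG_k(x)-v_k.
\]
In particular $v_k<\infty$. Take $x=\xi+iy$ with $\xi\in E_k$, and let $y\downarrow0$. This yields $W(\xi)\geq v_k-\varepsilon$, and $\varepsilon$ is arbitrary.

\medskip
\emph{Step 3: the supports.}
We now know that $W=v_k$ on $E_k$. In the domain $\C\setminus\supp\nu_k$ the function $W$ is subharmonic. It is not constant there: for $k=0$ it tends to $-\infty$ at infinity, and for $k\geq1$ its Riesz measure $\frac12(\nu_{k-1}+\nu_{k+1})$ is nonzero. By Step 1 and the maximum principle, $W<v_k$ in this domain. Hence $\supp\nu_k=E_k$, and \eqref{equil} holds for $\vec\nu$ with the constants $v_k$.

\medskip
\emph{Step 4: the minimizer.}
Each $U^{\nu_k}$ is bounded on $E_k$, so $J(\vec\nu)$ is finite. Let $\vec\nu\,'\in\mathcal M$ satisfy $J(\vec\nu\,')<\infty$. Its mutual energies are finite because $E_k\cap E_{k+1}=\emptyset$, so all its components have finite energy. The measure $\eta_k=\nu_k'-\nu_k$ has total mass zero and is carried by $E_k$, whence $\int W_k^{\vec\nu}\,d\eta_k=0$. Expanding the quadratic form $J$, we get
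\[
J(\vec\nu\,')-J(\vec\nu)=2\sum_{k=0}^{p-1}\int W_k^{\vec\nu}\,d\eta_k+J(\vec\eta)=\frac12\sum_{k=0}^{p}I(\eta_k-\eta_{k-1}).
\]
The right side is positive unless every $\eta_k$ is zero. So $\vec\nu$ is the unique minimizer $\vec\mu$, and $v_k$ is the value $w_k$ of $W_k^{\vec\mu}$ on $E_k$. Neither depends on the subsequence, and therefore \eqref{subseq} holds along the full sequence.

\medskip
\emph{Step 5: the limit formulas.}
The first limit in \eqref{limits} is contained in \eqref{subseq}. Also,
\[
|c_{n,k}|^{1/N}=\prod_{j=0}^k\|P_j\|_j^{2/N}\longrightarrow e^{-2(w_0+\cdots+w_k)}.
\]
By \eqref{an}, $\prod_{i=1}^sa_{pi+k}=|c_{ps+k,k}/c_{k,k}|$. For $n=ps+k$ we have $N/s\to p/(p+1)$, and the second limit in \eqref{limits} follows. Finally, \eqref{limpsi} follows from Theorem \ref{normal}(ii), \eqref{factor} and \eqref{hbound}. \qed

\subsection{Proof of Corollary \ref{star}}

The measure $\mu_{Q_n}$ is rotationally invariant. Its image under $z\mapsto z^m$ is $\frac\ell n\delta_0+\frac{mN}n\mu_{P_{n,0}}$, which tends to $\mu_0$. So $\widetilde\mu_0$ is the only limit point of $\mu_{Q_n}$. The second assertion follows from Theorem \ref{normal}(ii) and \eqref{limpsi}, since $N/n\to1/m$. \qed

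\section{Convergence of the Hermite-Pad\'e approximants}\label{secHP}

\subsection{Definitions and results}

Let $Q_{n,j}$ be the polynomial part of $Q_n\widehat s_j$ at infinity. The fractions $Q_{n,j}/Q_n$ are the Hermite-Pad\'e approximants of $(\widehat s_0,\ldots,\widehat s_{p-1})$ for the multi-index $(n_0,\ldots,n_{p-1})$. Their errors are
\begin{equation}\label{error}
\widehat s_j(z)-\frac{Q_{n,j}(z)}{Q_n(z)}=\frac1{Q_n(z)}\int\frac{Q_n(t)\,ds_j(t)}{z-t}.
\end{equation}

\begin{theorem}\label{HP}
Assume the hypotheses of Theorem \ref{main}, and let $0\leq j\leq p-1$. Then
\[
\lim_{n\to\infty}\Bigl|\widehat s_j-\frac{Q_{n,j}}{Q_n}\Bigr|^{1/n}=\exp\Bigl(2U^{\widetilde\mu_0}-U^{\widetilde\mu_1}-\frac{2w_0}{p+1}\Bigr)<1
\]
locally uniformly in $\Omega_j=\C\setminus(\Gamma_0\cup\cdots\cup\Gamma_{j+1}\cup\{0\})$. In particular, $Q_{n,j}/Q_n\to\widehat s_j$ locally uniformly in $\Omega_j$.
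\end{theorem}

\subsection{Proof of Theorem \ref{HP}}

By Corollary \ref{star} and \eqref{equil}, for $0\leq k\leq j$ and locally uniformly in $\Omega_j$,
\begin{equation}\label{ratio}
\Bigl|\frac{\Psi_{n,k+1}(z)}{\Psi_{n,k}(z)}\Bigr|^{1/n}\longrightarrow\exp\Bigl(\frac2m\bigl(W_k^{\vec\mu}(z^m)-w_k\bigr)\Bigr)<1.
\end{equation}
So the first term of \eqref{remainder} dominates, and the error \eqref{error} equals
\[
\frac{\Psi_{n,1}}{\Psi_{n,0}}\,\bigl(\widehat s_{1,j}+o(1)\bigr).
\]
The theorem follows from \eqref{ratio} with $k=0$, provided that $\widehat s_{1,j}$ has no zeros in $\Omega_j$. This is clear for $j=0$. For $1\leq k\leq j$, we claim that $\widehat s_{k,j}(z)=z^ef(z^m)$ with $0\leq e\leq p$, where $f$ is the Cauchy transform of a nonzero measure of constant sign on $\Delta_k$. By \eqref{hbound}, such an $f$ has no zeros off $\Delta_k$, and so it has constant sign on $\Delta_{k-1}$. The claim therefore follows from \eqref{rotation} by descending induction on $k$, and its case $k=1$ completes the proof. \qed

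\end{document}
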